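\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\HH}{\mathbb H}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\ox}{\otimes}
\newcommand{\uH}{\underline H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{The Chow ring of punctual Hilbert schemes on toric surfaces, by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract:}
Evain described the rational equivariant Chow ring of the Hilbert scheme of $d$ points on a smooth projective toric surface in two ways: by explicit generators attached to the one-dimensional subtori, and by congruences. We give a short proof of both descriptions over any algebraically closed field. They follow together from an interpolation formula on the finite set of fixed points.

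\section*{Introduction}

Let $X$ be a smooth surface and $\HH^d=\HH^d(X)$ its Hilbert scheme of $d$ points. The Betti numbers of $\HH^d$ are known from the work of Ellingsrud and Str{\o}mme \cite{ES87} and G\"ottsche \cite{Go}, and Nakajima \cite{Na97} explained them by an action of a Heisenberg algebra. The product is harder to describe. Ellingsrud and Str{\o}mme \cite{ES93} found ring generators for $X=\PP^2$. Lehn and Sorger \cite{LS} and Vasserot \cite{Va} determined the ring for the affine plane.

For a projective toric surface with torus $T$, Evain \cite{Ev07} determined the equivariant Chow ring $A_T^*(\HH^d)$ as a ring of tuples of polynomials indexed by the fixed points. The ordinary Chow ring is an explicit quotient of it. His proof, also presented in \cite{Ev10}, is the only one we know. After a reduction to the fixed loci of the one-dimensional subtori, it uses five ingredients:
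\begin{enumerate}
\item the irreducibility of graded Hilbert schemes \cite{Ev04};
\item the Chow rings of Grassmann bundles;
\item an adaptation of the theorem of King and Walter \cite{KW} on moduli of modules, lifted to the equivariant ring by Nakayama's lemma;
\item an equivariant K\"unneth formula, proved with cellular fibrations;
\item dual bases built from opposite Bia{\l}ynicki-Birula decompositions.
\end{enumerate}
The last one turns generators into congruences. This step was suggested by Brion, and was refined by Braden, Chen and Sottile \cite{BCS}.

Our aim is to prove Evain's theorem (Theorem \ref{thm:main}), with his generators and his congruences, without these five ingredients.

\medskip
\textit{Interpolation.}
Let $e_p$ be the product of the tangent weights at a fixed point $p$. We look for classes $a^\nu,b^\nu$ in the span of the proposed generators such that
\[
\sum_\nu a^\nu(p)\,b^\nu(q)=\delta_{pq}\,e_p
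\]
for all fixed points $p,q$. The proof has three steps.
\begin{itemize}
\item Such an identity expands an \emph{arbitrary} tuple of polynomials in the $b^\nu$, with Bott sums as coefficients. So it shows at once that the generators generate and that the congruences suffice. For a product of varieties, the identities are multiplied (Section \ref{sec:interp}).
\item For subschemes supported on a fixed line, the identity is Lagrange interpolation (Section \ref{sec:lines}).
\item For subschemes supported at an isolated fixed point, its left side is the product of the weights of a representation attached to two monomial ideals $I,J\subset R=k[x,y]$. It vanishes for $I\ne J$ because the natural map $I\to R/J$ is then a nonzero vector of weight zero (Section \ref{sec:points}).
\end{itemize}

\textit{Relation to earlier work.}
The reduction to subtori, the splitting by Hilbert functions and the projective spaces of Section \ref{sec:lines} come from \cite{Ev07}. The identity above is the restriction to fixed points of a decomposition of the diagonal. Deducing generators from such a decomposition is the method of \cite{ES93} and \cite{KW}; see also \cite[\S7]{Na01}. Those proofs construct a complex of bundles on the square of the moduli space and identify the diagonal with a degeneracy locus. The character in Lemma \ref{lm:char} is also known: it is that of the Ext class of Carlsson and Okounkov \cite{CO}. Our observation is that only the values at pairs of fixed points are needed. They can be computed without any geometry on the square, and they also replace the K\"unneth formula and the dual bases. The irreducibility theorem becomes a consequence (Remark \ref{rem:irr}).

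\section{Fixed loci and Hilbert functions}\label{sec:not}

The field $k$ is algebraically closed, of any characteristic. Chow rings have rational coefficients, and varieties may be disconnected. Let $T$ be a two-dimensional torus with character group $\hat T$. Put $S=\Sym(\hat T\ox\QQ)=A_T^*(\Spec k)$, and let $S^+\subset S$ be the ideal generated by $\hat T$.

\subsection*{Quoted results}

Let $Y$ be a smooth projective $T$-variety with $Y^T$ finite. For $p\in Y^T$, let $e_p\in S\setminus\{0\}$ be the product of the weights of $T_pY$. For functions $\alpha,\beta\in S^{Y^T}$, put
\[
\langle\alpha,\beta\rangle=\sum_{p\in Y^T}\frac{\alpha(p)\beta(p)}{e_p}\ \in\ \mathrm{Frac}(S).
\]
We use the following general facts, which also underlie \cite{Ev07}.
\begin{itemize}
\item[(A)] For a subtorus $T'\subset T$, the fixed scheme $Y^{T'}$ is smooth, with tangent spaces $(T_pY)^{T'}$ \cite{Iv}.
\item[(B)] The restriction $A_T^*(Y)\to S^{Y^T}$ is injective, and $A^*(Y)=A_T^*(Y)/S^+A_T^*(Y)$ \cite[Cor.~3.2.1 and 2.3.1]{Br}. We identify $A_T^*(Y)$ with its image.
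\item[(C)] $A_T^*(Y)=\bigcap_{T'}A_T^*(Y^{T'})$, where $T'$ ranges over the subtori of codimension one \cite[Thm.~3.3]{Br}.
\item[(D)] If $\alpha,\beta\in A_T^*(Y)$, then $\langle\alpha,\beta\rangle\in S$. Indeed, by Bott's formula \cite{EG} it is the push-forward of $\alpha\beta$ to the point.
\end{itemize}
We also use that the Hilbert scheme of points of a smooth projective surface is smooth and projective, with tangent space $\Hom(I_Z,\cO_Z)$ at $Z$ \cite{Fo}.

\subsection*{The fixed locus of a subtorus}

Let $X$ be a smooth projective toric surface with torus $T$, and let $p_1,\dots,p_r$ be its fixed points in cyclic order. The point $p_i$ is the origin of a chart $U_i=\Spec R_i$, where $R_i=k[x,y]$ and the weights of $x,y$ form a basis of $\hat T$. We write $w(m)$ for the weight of a monomial $m$. A $T$-fixed point of $\HH^d$ is given by a monomial ideal in each $R_i$, so there are finitely many such points. The monomials of $R_i$ outside this ideal form a \emph{staircase} $E_i$.

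Fix a one-dimensional subtorus $T'\subset T$. The locus $X^{T'}$ is smooth, closed and $T$-stable, and it misses the open orbit. So each of its components $C$ is a point $p_i$ or a toric line joining $p_i$ and $p_{i+1}$. For $H:\hat T'\to\NN$ of finite support, let $Y_{C,H}$ parametrise the finite $T'$-stable subschemes $Z$ supported on $C$ such that $\dim H^0(\cO_Z)_\chi=H(\chi)$ for all $\chi\in\hat T'$.

Since $T'$ is connected, a flat family of finite $T'$-stable subschemes is supported on $X^{T'}$. It is therefore the disjoint union of its parts along the components $C$. The direct image of the structure sheaf of each part is a sum of $T'$-weight bundles, whose ranks are locally constant. Hence
\begin{equation}\label{eq:dec}
(\HH^d)^{T'}=\coprod_{\uH}\HH^{T',\uH},\qquad \HH^{T',\uH}=\prod_C Y_{C,H_C}.
\end{equation}
Here $\uH=(H_C)$ ranges over the collections with $\sum_{C,\chi}H_C(\chi)=d$ for which the product is nonempty. In particular each $Y_{C,H}$ is open and closed in the $T'$-fixed locus of a Hilbert scheme, so it is smooth and projective by (A). From now on we consider only nonempty $Y_{C,H}$.

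\section{Interpolation on the fixed points}\label{sec:interp}

Let $Y,Y'$ be smooth projective $T$-varieties with finitely many fixed points. For $a\in S^{Y^T}$ and $a'\in S^{Y'^T}$, let $a\ox a'$ be the function $(p,p')\mapsto a(p)a'(p')$. For submodules $M\subset S^{Y^T}$ and $M'\subset S^{Y'^T}$, let $M\ox M'$ be the span of these functions for $a\in M$, $a'\in M'$.

\begin{defi}
An $S$-submodule $M\subset A_T^*(Y)$ \emph{interpolates} $Y$ if there are finitely many $a^\nu,b^\nu\in M$ such that
\begin{equation}\label{eq:interp}
\sum_\nu a^\nu(p)\,b^\nu(q)=\delta_{pq}\,e_p\qquad\text{for all }p,q\in Y^T.
\end{equation}
\end{defi}

\begin{lm}\label{lm:interp}
Suppose that $M$ interpolates $Y$.
\begin{itemize}
\item[(i)] If $G$ spans $M$ over $S$, then for every $\alpha\in S^{Y^T}$,
\[
\alpha\in M\iff\alpha\in A_T^*(Y)\iff\langle\alpha,g\rangle\in S\ \text{ for all }g\in G.
\]
\item[(ii)] If $M'$ interpolates $Y'$, then $M\ox M'$ interpolates $Y\times Y'$.
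\end{itemize}
\end{lm}

\begin{proof}
(i) The first condition implies the second, which implies the third by (D). Multiply \eqref{eq:interp} by $\alpha(p)/e_p$ and sum over $p$. This gives
\[
\alpha=\sum_\nu\langle\alpha,a^\nu\rangle\,b^\nu .
\]
Under the third condition the coefficients lie in $S$, so $\alpha\in M$.

(ii) For $a\in M$ and $a'\in M'$, the function $a\ox a'$ is a product of two pull-backs, so it lies in $A_T^*(Y\times Y')$. Since $e_{(p,p')}=e_pe_{p'}$, the product of the identities \eqref{eq:interp} for $Y$ and $Y'$ is such an identity for $Y\times Y'$.
\end{proof}

\section{Subschemes supported on a fixed line}\label{sec:lines}

Let $C$ be a line of $X^{T'}$, joining $p_i$ and $p_{i+1}$. Name the coordinates of $U_i$ so that $C$ has equation $y=0$. Then $T'$ fixes $x$ and acts on $y$ by a character $\eta\neq0$. Put $t=w(x)$, and $d_j=H((j-1)\eta)-H(j\eta)$ for $j\ge1$.

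A \emph{column} of $E_i$ is the set of its monomials with a given exponent of $x$. For $p\in Y_{C,H}^T$, let $l_j=l_j(p)$ be the number of columns of $E_i$ with $j$ elements, and put
\[
\gamma_j(p)=\left(\binom{d_j-l_j+1}{2}-\binom{l_j+1}{2}\right)t=(d_j+1)\Bigl(\frac{d_j}{2}-l_j\Bigr)t .
\]
Let $G_{C,H}$ be the set of products $\prod_j\gamma_j^{n_j}$ with $0\le n_j\le d_j$, and let $M_{C,H}$ be its $S$-span. This is the module $M_{T',i,i+1,H}$ of \cite{Ev07}, with the generators given there.

\begin{prop}\label{prop:line}
$M_{C,H}$ interpolates $Y_{C,H}$.
\end{prop}

\begin{proof}
The coordinates of $U_{i+1}$ are $x^{-1}$ and $x^sy$ for some integer $s$. So $U_i\cup U_{i+1}=\Spec_C\bigoplus_{j\ge0}L^j$ for a line bundle $L$ on $C$, and $T'$ acts on $L^j$ by $j\eta$. A $T'$-stable family over a base $\Sigma$ thus has an ideal $\bigoplus_j\mathcal J_jL^j$, where $\mathcal J_0\subset\mathcal J_1\subset\cdots$ are ideals of $\cO_{C\times\Sigma}$. The family is finite and flat with Hilbert function $H$ exactly when each $\mathcal J_j$ defines a relative effective divisor $D_j$ of degree $H(j\eta)$. The inclusions say that each $D_{j-1}-D_j$ is a relative effective divisor, of degree $d_j$. These differences are arbitrary, and they determine the $D_j$ because $D_j=0$ for large $j$. Hence, $T$-equivariantly,
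\[
Y_{C,H}=\prod_j\Sym^{d_j}C .
\]
At a fixed point $p$, the divisor $D_{j-1}-D_j$ is $l_jp_i+(d_j-l_j)p_{i+1}$.

By Lemma \ref{lm:interp}(ii), it is enough to treat one factor. Put $n=d_j$. Then $\Sym^nC$ is the space of lines in the span of $1,x,\dots,x^n$, and the divisor $lp_i+(n-l)p_{i+1}$ is the line $kx^l$. At this point the class $u=c_1^T(\cO(-1))$ has value $lt$, and the tangent weights are $(m-l)t$ for $0\le m\le n$, $m\ne l$. Since $\gamma_j=(n+1)(nt/2-u)$, the powers $1,\gamma_j,\dots,\gamma_j^n$ have the same $S$-span as $1,u,\dots,u^n$. Put
\[
f(z)=\prod_{m=0}^n(mt-z),\qquad K(z,z')=\frac{f(z')-f(z)}{z-z'}\in S[z,z'].
\]
The polynomial $K$ has degree $n$ in each variable. We have $K(lt,l't)=0$ for $l\ne l'$, and $K(lt,lt)=-f'(lt)=\prod_{m\ne l}(m-l)t$. This is \eqref{eq:interp}.
\end{proof}

\section{Graded Hilbert schemes}\label{sec:points}

Let now $C=\{p_i\}$ be an isolated point of $X^{T'}$. The ring $R=R_i=k[x,y]$ is graded by $\hat T'$; let $\xi,\eta$ be the degrees of $x,y$. The $T$-fixed points of $Y_{C,H}$ are the monomial ideals $I$ with $\dim(R/I)_\chi=H(\chi)$ for all $\chi$. By (A), the tangent space at $I$ is $\Hom_R(I,R/I)^{T'}$.

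\subsection*{The generators}

Let $c_{\chi,j}(I)$ be the $j$-th elementary symmetric function of the $T$-weights of $(R/I)_\chi$. The function $c_{\chi,j}$ lies in $A_T^*(Y_{C,H})$, since it is a Chern class of one of the weight bundles of Section \ref{sec:not}. For a partition $\lambda$ with at most $\dim R_\chi-H(\chi)$ parts, all of size at most $H(\chi)$, put
\[
\Delta_{\chi,\lambda}=\det(c_{\chi,\lambda_a+b-a})_{a,b}.
\]
If $\dim R_\chi$ is infinite, the number of parts is unrestricted. Let $G_{C,H}$ be the set of products $\prod_\chi\Delta_{\chi,\lambda(\chi)}$, with one factor for each $\chi$ in the support of $H$, and let $M_{C,H}$ be its $S$-span. This is the module $M_{T',i,H|}$ of \cite{Ev07}, with the generators given there.

\begin{lm}\label{lm:schur}
$M_{C,H}$ is the $S$-algebra generated by the $c_{\chi,j}$.
\end{lm}

\begin{proof}
Fix $\chi$, and put $h=H(\chi)$ and $N=\dim R_\chi$. Let $z_1,\dots,z_h$ be the weights of $(R/I)_\chi$; they are distinct. It suffices to show that every symmetric polynomial in the $z_a$, viewed as a function of $I$, lies in the $S$-span of the $\Delta_{\chi,\lambda}$. The symmetric polynomials are spanned by the Schur polynomials
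\[
\det(z_a^{n_b})/\det(z_a^{h-b}),\qquad n_1>\dots>n_h\ge0,
\]
and the $\Delta_{\chi,\lambda}$ are those with $n_1<N$, by the Jacobi--Trudi formula \cite[I.3]{Mac}. If $N$ is infinite, we are done. Otherwise the $z_a$ are roots of $\prod_m(z-w(m))\in S[z]$, where $m$ ranges over the monomials of $R_\chi$. This polynomial is monic of degree $N$ and independent of $I$. Replace each $z^{n_b}$ by its remainder and expand the determinant: only exponents below $N$ remain.
\end{proof}

\subsection*{The interpolation formula}

We compute in the representation ring of $T$. A monomial stands for the line that it spans, and a bar denotes the dual. The next proof is the usual count of the dimension of the tangent space to $\HH^d$, carried out with weights and with two ideals (compare \cite{ES87,RS}).

\begin{lm}\label{lm:char}
Let $I,J\subset R$ be monomial ideals of finite colength. Put $A=R/I$, $B=R/J$ and $\omega_I=\Ext^1_R(I,R)$. Then $I\omega_I=0$, and
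\[
\Hom_R(I,B)+J\omega_I=B+\bar x\bar y\bar A-(1-\bar x)(1-\bar y)\bar AB .
\]
\end{lm}

\begin{proof}
We have $\omega_I=\Ext^2_R(A,R)$, so $I$ kills $\omega_I$. Choose an equivariant finite free resolution
\[
0\to R\ox W_1\to R\ox W_0\to I\to0 .
\]
Since $I$ has finite colength, $\Hom_R(I,R)=R$. Applying $\Hom_R(-,R)$ and $\Hom_R(-,B)$ gives exact sequences
\begin{gather*}
0\to R\to R\ox\bar W_0\to R\ox\bar W_1\to\omega_I\to0,\\
0\to\Hom_R(I,B)\to B\ox\bar W_0\to B\ox\bar W_1\to\omega_I/J\omega_I\to0,
\end{gather*}
where the last cokernel is computed by right exactness of $-\ox_RB$.

Put $W=W_0-W_1$ and $P=(1-x)(1-y)$. The $\hat T$-graded Hilbert series of $R$ is $1/P$, so the resolution gives $W=1-PA$. Its dual gives $P\omega_I=1-\bar W=\bar P\bar A$. As $\bar P=\bar x\bar yP$, we get $\omega_I=\bar x\bar y\bar A$. The last sequence now gives
\[
\Hom_R(I,B)+J\omega_I=\bar WB+\omega_I=(1-\bar P\bar A)B+\bar x\bar y\bar A.\qedhere
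\]
\end{proof}

\begin{prop}\label{prop:point}
$M_{C,H}$ interpolates $Y_{C,H}$.
\end{prop}

\begin{proof}
For $I,J\in Y_{C,H}^T$, let $K(I,J)\in S$ be the product of the weights of the $T$-representation
\[
V(I,J)=\bigl(\Hom_R(I,R/J)\oplus J\omega_I\bigr)^{T'} .
\]
If $I=J$, the second summand is zero and $V(I,I)$ is the tangent space, so $K(I,I)=e_I$. If $I\neq J$, then $I\not\subset J$ because the colengths are equal. The map $I\hookrightarrow R\to R/J$ is then a nonzero $T$-invariant vector of $V(I,J)$, so $K(I,J)=0$.

It remains to write $K$ in the form of the left side of \eqref{eq:interp}. Take the part of $T'$-degree zero in Lemma \ref{lm:char}:
\begin{equation}\label{eq:V}
\begin{split}
V(I,J)={}&B_0+\bar x\bar y\,\overline{A_{-\xi-\eta}}\\
&-\sum_\chi\overline{A_\chi}\,\bigl(B_\chi-\bar xB_{\chi+\xi}-\bar yB_{\chi+\eta}+\bar x\bar yB_{\chi+\xi+\eta}\bigr).
\end{split}
\end{equation}
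Both $A_\chi$ and $B_\chi$ have dimension $H(\chi)$, so $n=\dim V(I,J)$ does not depend on $(I,J)$. Now $K(I,J)$ is the part of degree $n$ of the total Chern class of $V(I,J)$. This class equals $\prod(1+v)^{\pm1}$, where $v$ ranges over the weights of the terms on the right of \eqref{eq:V} and the exponent is the sign of the term.

Regard the weights of the $A_\chi$ and $B_\chi$ as indeterminates. The product is then a power series independent of $(I,J)$. It is symmetric in the weights of each $A_\chi$ and in those of each $B_\chi$. Hence $K(I,J)$ is a fixed polynomial, with coefficients in $S$, in the $c_{\chi,j}(I)$ and the $c_{\chi,j}(J)$. By Lemma \ref{lm:schur}, each of its terms has the form $a(I)b(J)$ with $a,b\in M_{C,H}$.
\end{proof}

\section{The Chow ring of $\HH^d$}

For $T'$ and $\uH$ as in \eqref{eq:dec}, let $F(T',\uH)$ be the set of $T$-fixed points of $\HH^{T',\uH}$. Let $G(T',\uH)$ be the set of functions $\bigotimes_Cg_C$ on it, with $g_C\in G_{C,H_C}$.

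\begin{thm}[Evain \cite{Ev07}]\label{thm:main}
Let $X$ be a smooth projective toric surface.
\begin{itemize}
\item[(i)] Inside $S^{(\HH^d)^T}$, we have
\[
A_T^*(\HH^d)=\bigcap_{T'}\ \bigoplus_{\uH}\ \bigotimes_{C}M_{C,H_C},
\]
where $T'$ ranges over the one-dimensional subtori, $\uH$ is as in \eqref{eq:dec}, and $C$ ranges over the isolated points and the lines of $X^{T'}$.
\item[(ii)] A tuple $\alpha\in S^{(\HH^d)^T}$ lies in $A_T^*(\HH^d)$ if and only if, for all $T'$, all $\uH$ and all $g\in G(T',\uH)$,
\[
\sum_{p\in F}\alpha(p)\,g(p)\prod_{q\in F,\ q\ne p}e_q\ \equiv\ 0\quad\Bigl(\mathrm{mod}\ \prod_{q\in F}e_q\Bigr).
\]
Here $F=F(T',\uH)$, and $e_q$ is the top equivariant Chern class of the tangent space to $\HH^{T',\uH}$ at $q$.
\item[(iii)] $A^*(\HH^d)$ is the quotient of this ring by the ideal generated by the constant tuples with value in $S^+$.
\end{itemize}
\end{thm}

\begin{proof}
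By (C) and \eqref{eq:dec}, $\alpha$ lies in $A_T^*(\HH^d)$ if and only if its restriction to each $F(T',\uH)$ lies in $A_T^*(\HH^{T',\uH})$. The module $\bigotimes_CM_{C,H_C}$ is spanned by $G(T',\uH)$. It interpolates $\HH^{T',\uH}$ by Propositions \ref{prop:line} and \ref{prop:point} and Lemma \ref{lm:interp}(ii). The first equivalence of Lemma \ref{lm:interp}(i) now gives (i). The second gives (ii) after clearing denominators. Finally, (iii) follows from (B).
\end{proof}

\begin{rem}\label{rem:irr}
The elements of $G(T',\uH)$ are homogeneous, and the only one of degree zero is $1$. So $A_T^0(\HH^{T',\uH})=\QQ$, and the smooth variety $\HH^{T',\uH}$ is connected, hence irreducible. This recovers the statement that \cite{Ev07} quotes from \cite{Ev04}. A more general irreducibility theorem is proved in \cite{MS}.
\end{rem}

\begin{rem}
Evain notes that his method extends to the filtrable case, for instance to the affine plane. So does this proof, since Brion establishes (B) and (C) for smooth filtrable varieties. The only new components $C$ of $X^{T'}$ are affine lines. For these, the first paragraph of the proof of Proposition \ref{prop:line} gives $Y_{C,H}=\prod_j\Sym^{d_j}\mathbb A^1$, a linear representation of $T$ with one fixed point. By homotopy invariance, such factors can be deleted from \eqref{eq:dec} without changing the equivariant Chow ring. The other factors are the same as for a smooth toric compactification of $X$. Thus the theorem holds with the affine factors deleted from each $\HH^{T',\uH}$.
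\end{rem}

\section{An example}

We compute one factor of each kind for $\HH^3(\PP^2)$. Take a chart with $w(x)=t_1$ and $w(y)=t_2$.

First let $x,y$ have $T'$-degrees $1,2$. Let $C$ be the origin, and let $H$ be $1$ in degrees $0,1,2$ and zero elsewhere. The fixed points are $I_1=(x^2,xy,y^2)$ and $I_2=(y,x^3)$. The class $u=c_{2,1}$ takes the values $t_2$ and $2t_1$ on them. Formula \eqref{eq:V} becomes $V(I,J)=(\bar y+\bar x^2-\overline{A_2})B_2$, so $n=1$ and
\[
K(I,J)=u(I)+u(J)-2t_1-t_2 .
\]
This is zero for $I\ne J$, and $e_{I_1}=-e_{I_2}=t_2-2t_1$. The congruences reduce to
\[
\alpha(I_1)\equiv\alpha(I_2)\pmod{2t_1-t_2}.
\]

Next let $T'$ fix the line $C=\{y=0\}$, and let $H$ be $3$ in degree $0$ and zero elsewhere. Then $Y_{C,H}=\Sym^3C$ has fixed points $l=0,1,2,3$, with $e_l=(-1)^l\,l!\,(3-l)!\,t_1^3$ and $\gamma_1(l)=2(3-2l)t_1$. Write $\alpha_l$ for the value of $\alpha$ at $l$. The generator $\gamma_1^3$ imposes no condition, and $1,\gamma_1,\gamma_1^2$ give
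\begin{align*}
\alpha_0-3\alpha_1+3\alpha_2-\alpha_3&\equiv0\pmod{t_1^3},\\
\alpha_0-\alpha_1-\alpha_2+\alpha_3&\equiv0\pmod{t_1^2},\\
3\alpha_0-\alpha_1+\alpha_2-3\alpha_3&\equiv0\pmod{t_1}.
\end{align*}
These four congruences agree with the corresponding ones in the list for $\HH^3(\PP^2)$ in \cite{Ev07}.

\end{document}
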